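\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}
\newcommand{\shbm}{\pr{SH$b$M}}
\newcommand{\pathshbm}{\pr{Subpath-SH$b$M}}
\newcommand{\netshbm}{\pr{Network-SH$b$M}}
\newcommand{\eol}{\pr{End-of-Line}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\dec}{dec}
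\DeclareMathOperator{\Sent}{Sent}
\DeclareMathOperator{\Rec}{Rec}
\newcommand{\searchprob}[3]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}#1\\[3pt]
\begin{tabular}{@{}l@{\hspace{4pt}}p{0.84\linewidth}}
\textbf{Input:}&#2\\ \textbf{Output:}&#3\end{tabular}\end{minipage}}\end{center}}

\title{Stable $b$-Matching in Subpath Hypergraphs is PPAD-Complete,\\ Even with Bounded Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \pr{Stable Hypergraph $b$-Matching} (\shbm) problem in subpath hypergraphs, where the agents lie on a line and every hyperedge is an interval. These hypergraphs are unimodular, so a stable $b$-matching always exists. Bir\'o, Cs\'aji and Schlotter showed how to find one in polynomial time if the intervals are laminar or have bounded size, and left the general case open. Cs\'aji recently proved \PPAD-completeness for the larger class of network hypergraphs.

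We prove that the problem is \PPAD-complete already for subpath hypergraphs. This holds even if all agents have the same constant capacity and the hyperedges exceeding a constant size form a chain. The hard instances are thus the union of two families, each of which is tractable on its own. We also show that every instance on a network hypergraph can be rewritten on a subpath hypergraph with the same stable $b$-matchings, and that the problem with unbounded capacities stays \PPAD-complete when all intervals share an agent.
\end{abstract}

\section{Introduction}

The stable matching model of Gale and Shapley~\cite{GS} describes markets in which agents cooperate in pairs. When contracts involve larger groups, the natural model is the \pr{Stable Hypergraph $b$-Matching} (\shbm) problem. Its agents are the vertices of a hypergraph, and each agent $v$ ranks the hyperedges containing it and can take part in $b(v)$ of them. We look for a set of hyperedges within these capacities such that every rejected hyperedge contains an agent who is filled to capacity with better ones.

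By Scarf's Lemma~\cite{Scarf}, a solution exists whenever the incidence matrix is totally unimodular. Bir\'o, Cs\'aji and Schlotter~\cite{BCS} asked when it can be found efficiently. Their table of results has two open entries. The first, \pr{University Dual Admission}, has since been shown to be \PPAD-complete by Cs\'aji~\cite{Csaji}. The second concerns \emph{subpath hypergraphs}, whose hyperedges are intervals of a line, such as consecutive road segments or time slots. We settle this second problem.

\subsection{Our Contribution}

We first show that a line is as expressive as an arbitrary network. Every instance of \shbm\ on a network hypergraph can be turned, in polynomial time, into an instance on a subpath hypergraph so that their stable $b$-matchings correspond bijectively (Theorem~\ref{thm:straight}). Together with~\cite{Csaji}, this already answers the question of~\cite{BCS}. However, the resulting capacities grow with the size of the instance.

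One might expect this growth to be necessary, since with bounded capacities only boundedly many chosen intervals pass over each point of the line. Our main result (Theorem~\ref{thm:main}) shows that it is not: \emph{for every sufficiently large constant $B$, the \shbm\ problem is \PPAD-complete on subpath hypergraphs in which every capacity equals $B$}. Moreover, the hard instances consist of intervals of bounded size together with a single chain of nested intervals. Each of these two parts is covered by a polynomial-time algorithm of~\cite{BCS}. The proof starts from \eol\ and uses no other hardness result. Its main idea is that long intervals can carry information while they are \emph{not} chosen, and then they use no capacity. Our threshold for $B$ is an absolute constant, but it is large and we have not optimized it.

Finally, we prove that with unbounded capacities the problem is \PPAD-complete even if all intervals have a common vertex (Theorem~\ref{thm:common}). Table~\ref{tab:results} places our results among the known ones.

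\begin{table}[t]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
 & Unit capacities & Capacities at most a large constant & Arbitrary capacities\\
\midrule
Laminar & P \cite{CFHS} & P \cite{BCS} & P \cite{BCS}\\
Subpath & P \cite{CFHS} & \textbf{PPADc} [T\ref{thm:main}] & \textbf{PPADc} [T\ref{thm:main}, T\ref{thm:common}]\\
Arborescence & P \cite{CFHS} & \textbf{PPADc} [T\ref{thm:main}] & \textbf{PPADc} [T\ref{thm:main}, T\ref{thm:common}]\\
Network & P \cite{CK} & PPADc \cite{Csaji} & PPADc \cite{Csaji}\\
\bottomrule
\end{tabular}
\caption{The complexity of finding a stable $b$-matching; PPADc stands for \PPAD-complete. Each class contains those above it. The entries in bold are new.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Aharoni and Fleiner~\cite{AF} derived the existence of fractional stable hypergraph matchings from Scarf's Lemma, and Bir\'o and Fleiner~\cite{BF} added capacities. Kintali et al.~\cite{Kintali} proved that the fractional problem is \PPAD-complete. For unit capacities, integral solutions can be found in polynomial time in arborescence hypergraphs~\cite{CFHS}, subtree hypergraphs~\cite{BCS} and network hypergraphs~\cite{CK}.

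The closest earlier work is that of Cs\'aji~\cite{Csaji}. He proves \PPAD-completeness for unimodular hypergraphs with unit capacities, and for network hypergraphs with hyperedges of size three and capacities at most nine. Hardness with small hyperedges cannot be expected on a line, because of the dynamic program of~\cite{BCS}. Our wires use the same first-choice/second-choice mechanism as his. Our NOR gadget, like his, rests on a program and a university with opposite rankings. Encoding a formula by long hyperedges that are dominated locally is adapted from the $\mathsf{NP}$-hardness proof for maximum-weight stable matchings in laminar hypergraphs in~\cite{BCS}.

Our intermediate problem is a variant of \pr{Pure-Circuit}, due to Deligkas et al.~\cite{DFHM}. From their work we take the three-valued gates and the scheme of purifying, sampling, sorting and feeding back; sampling goes back to Daskalakis et al.~\cite{DGP}. Making \eol\ local by storing computations in the vertex names is an idea of Rubinstein~\cite{Rub}, and \eol\ was embedded in a planar grid by Chen and Deng~\cite{CD}. We need versions of both steps that can be evaluated in constant width, and we prove them directly. Constant-width circuits were used for \PPAD-hardness by Deligkas, Fearnley and Savani~\cite{DFS}, whose wires carry real numbers encoding many bits, whereas ours carry one of three values. Hansen, Li and Nie~\cite{HLN} show that \pr{Pure-Circuit} remains hard if all forward wires are short, with no restriction on the backward wires.

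\paragraph*{Organization.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:network} reduces network hypergraphs to subpath hypergraphs. In Section~\ref{sec:circuit} we prove that a problem on narrow circuits is \PPAD-hard, and in Section~\ref{sec:subpath} we derive our hardness results from it. Section~\ref{sec:concl} lists open questions. The proof of the lemma marked with $(\star)$ is in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

\noindent\textbf{Hypergraphs and $b$-matchings.}
A hypergraph $\HH=(V,\EE)$ has a family $\EE$ of nonempty subsets of $V$, called \emph{hyperedges} or \emph{edges}. Our constructions use parallel edges along the way, but the final instances are \emph{simple}, that is, free of them. For $M\subseteq\EE$ we write $M(v)=\{e\in M:v\in e\}$. Given capacities $b$, the set $M$ is a \emph{$b$-matching} if $|M(v)|\le b(v)$ for all $v$, and $v$ is \emph{saturated} if equality holds.

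\medskip\noindent\textbf{Hypergraph classes.}
In a \emph{subpath hypergraph}, the vertices can be ordered so that each edge is an interval. A hypergraph is \emph{laminar} if any two edges are disjoint or nested. In an \emph{arborescence hypergraph}, the edges are vertex sets of directed paths in an arborescence. In a \emph{network hypergraph}, the vertices are the \emph{arcs} of an oriented tree $T$, and each edge is the arc set of a directed path of $T$. To avoid confusion, we call the vertices of $T$ \emph{nodes}. Network hypergraphs are \emph{unimodular}, meaning that their incidence matrices are totally unimodular, and a suitable tree can be computed in polynomial time~\cite[Sections 19.3 and 20.1]{Schrijver}.

\medskip\noindent\textbf{The class \PPAD.}
This class consists of the search problems that reduce in polynomial time to the following one~\cite{Pap,DGP}.

\searchprob{\eol}{Boolean circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ with $P(0^n)=0^n\ne S(0^n)$.}{A string $z$ with $P(S(z))\ne z$, or a string $z\ne0^n$ with $S(P(z))\ne z$.}

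\subsection{Stable Hypergraph Matching}

Let each vertex $v$ have a strict order $\succ_v$ on $\EE(v)$.

\begin{definition}
A $b$-matching $M$ \emph{dominates} an edge $e$ at $v\in e$ if $v$ is saturated and $f\succ_v e$ for all $f\in M(v)$. It is \emph{stable} if it dominates each edge outside $M$ at some vertex.
\end{definition}

\searchprob{\pr{Stable Hypergraph $b$-Matching} or \shbm}{A hypergraph $(V,\EE)$, integer capacities $b$, and orders $(\succ_v)_{v\in V}$.}{A stable $b$-matching.}

We write \pathshbm\ and \netshbm\ for the restrictions to the corresponding classes. We assume $1\le b(v)\le|\EE|+1$, since the edges at a vertex of capacity zero can be deleted and larger capacities can be lowered. On unimodular hypergraphs a stable $b$-matching always exists~\cite{BCS}, and finding one is in \PPAD; the latter follows from~\cite{Kintali}, see~\cite[Proposition~4]{Csaji}. Hence we only need to prove hardness.

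We often use two immediate consequences of the definition. If $M$ dominates $e$ at $v$, then $v$ ranks at least $b(v)$ edges above $e$, and $M$ contains no edge that $v$ ranks below $e$.

\begin{lemma}[$\star$]\label{lem:ops}
Apply one of the following operations to a vertex $v$ of an instance of \shbm:
\begin{enumerate}[label=(\alph*)]
\item add copies of the edge $\{v\}$, ranked last by $v$;
\item add $t$ copies of the edge $\{v\}$, ranked first by $v$, and increase $b(v)$ by $t$;
\item add a \emph{clone} of $v$, that is, a new vertex of capacity $b(v)$ which belongs to an arbitrary subfamily of $\EE(v)$ and ranks it as $v$ does.
\end{enumerate}
Then discarding the new edges, if any, is a bijection from the stable solutions of the new instance to those of the original one.
\end{lemma}

\section{\texorpdfstring{SH$b$M}{SHbM} for Network Hypergraphs}\label{sec:network}

In this section we lay out the tree of a network hypergraph along a line. Each new agent will see the total load of several original agents. The layout is chosen so that these totals form a triangular system, which lets us recover the original constraints one at a time.

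\begin{theorem}\label{thm:straight}
Given an instance $I$ of \netshbm, we can construct in polynomial time an instance $I'$ of \pathshbm\ which has one edge for each edge of $I$ and some auxiliary edges, such that discarding the auxiliary edges is a bijection from the stable solutions of $I'$ to those of $I$.
\end{theorem}

\begin{proof}
Let $T$ be the tree of $I$. For each arc $a$, add $b(a)$ \emph{slack edges} $\{a\}$, ranked last by $a$, and call the result $I^+$. By Lemma~\ref{lem:ops}(a), it suffices to construct $I'$ with the same stable solutions as $I^+$.

\medskip\noindent\textbf{Construction.}
Choose any directed path $Q$ of $T$, possibly a single node, and list its nodes in order. These nodes and the arcs of $Q$ are \emph{placed} first. Then repeatedly take an unplaced node $y$ adjacent to a placed node $x$. Insert $y$ immediately after $x$ if their arc is $(x,y)$, and immediately before $x$ if it is $(y,x)$. This places $y$ and the arc. In the final list, every arc points forward.

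A \emph{gap} is a pair of consecutive nodes in the list, and an arc \emph{spans} the gaps between its ends. There is a bijection $\gamma$ from arcs to gaps such that
\begin{equation}\label{eq:tri}
\text{$a$ spans $\gamma(a)$, and every other arc spanning $\gamma(a)$ was placed before $a$.}
\end{equation}
This is clear for $Q$, and we maintain it as follows. When $y$ is inserted next to $x$, the new arc spans only the gap between $x$ and $y$, and we assign this gap to it. If the insertion splits an old gap, then the other half is spanned by exactly the same arcs as the old gap, and takes over its role.

Let $C(a)$ be the set of arcs spanning $\gamma(a)$. The vertices of $I'$ are the gaps. An edge of $I^+$ that is a path from $x$ to $y$ becomes the interval of gaps between $x$ and $y$; we identify the two edges. The arcs of the path span disjoint sets of gaps whose union is this interval. Hence an edge contains exactly one arc of $C(a)$ if it contains $\gamma(a)$, and none otherwise. So every set $M$ of edges satisfies
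\begin{equation}\label{eq:load}
|M(\gamma(a))|=\sum_{c\in C(a)}|M(c)|.
\end{equation}
We set $b'(\gamma(a))=\sum_{c\in C(a)}b(c)$. The vertex $\gamma(a)$ ranks first the slack edges of the arcs in $C(a)\setminus\{a\}$, then the other edges containing these arcs, and last the edges containing $a$. The last group is ordered as at $a$ in $I^+$, and the first two are ordered arbitrarily.

\medskip\noindent\textbf{Correctness.}
Call $M$ \emph{exact} if $|M(a)|=b(a)$ for every arc $a$. By~\eqref{eq:load}, an exact set saturates all vertices of both instances. As $M(a)\neq\emptyset$, the worst edge of $M$ at $\gamma(a)$ is then the worst edge of $M$ at $a$, and the same edges are ranked below it at these two vertices. Thus an exact set is stable in $I'$ if and only if it is stable in $I^+$. It remains to show that all stable solutions of both instances are exact.

In $I^+$ this holds because an unsaturated arc has an unchosen slack edge, which is not dominated. Now let $M$ be stable in $I'$, and suppose that $a$ is the earliest placed arc with $|M(a)|\ne b(a)$. By~\eqref{eq:tri} and~\eqref{eq:load},
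\[
|M(a)|-b(a)=|M(\gamma(a))|-b'(\gamma(a))\le0 .
\]
So both sides are negative. Some slack edge $e$ of $a$ is therefore outside $M$, and it is not dominated at the unsaturated vertex $\gamma(a)$. At any other vertex $\gamma(c)$ of $e$, it belongs to the first group, which has fewer than $b'(\gamma(c))$ members. Hence $e$ is dominated nowhere, a contradiction.
\end{proof}

If only small subtrees hang from $Q$, then the construction keeps capacities small and short edges short.

\begin{lemma}\label{lem:local}
In the construction above, suppose that all capacities of $I$ are at most $\beta$, and that deleting the arcs of $Q$ from $T$ leaves components with at most $d$ nodes each. Then all capacities of $I'$ are at most $d\beta$, and an edge containing $q$ arcs of $Q$ becomes an interval of at most $(q+1)d$ vertices.
\end{lemma}

\begin{proof}
Each node outside $Q$ is inserted next to a node of its own component. So the components occupy consecutive blocks of the list, in the order given by $Q$. A gap is therefore spanned by at most one arc of $Q$ and by arcs of at most one component, which makes at most $d$ arcs. A path containing $q$ arcs of $Q$ stays within $q+1$ consecutive blocks.
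\end{proof}

\section{The Narrow Circuit Problem}\label{sec:circuit}

We now introduce the problem from which we will reduce. A \emph{circuit} consists of gates and wires. Each wire is an output of one gate and an input of another, and directed cycles are allowed. A \emph{solution} assigns a value $\val(w)\in\{0,\frac12,1\}$ to each wire $w$, subject to the conditions below. The values $0$ and $1$ are \emph{pure}. There are four types of gates.
\begin{itemize}
\item A \emph{NOR gate} has any number of inputs and outputs, possibly none. If some input is $1$, then all outputs are $0$. If all inputs are $0$, then all outputs are $1$.
\item A \emph{SORT gate} has $r\ge1$ inputs and $r$ ordered outputs. If the inputs sum to $\sigma$, then the $h$th output is $\min\{1,\max\{0,\sigma-h+1\}\}$. In particular, at most one output is impure.
\item A \emph{probe} has one input and no output, and imposes no condition. Its value is that of its input.
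\item A \emph{DNF gate} has no input and one output, and comes with a list of \emph{terms}, each of which is a set of probes. If all probes of some term are $1$, then the output is $1$. If every term contains a probe of value $0$, then the output is $0$.
\end{itemize}

\begin{definition}
A circuit is \emph{$k$-narrow} if its gates are arranged in a sequence of columns such that each column has at most $k$ gates, each gate has at most $k$ wires, each wire joins gates in the same or in adjacent columns, and all DNF gates are in the last column.
\end{definition}

\searchprob{\pr{$k$-Narrow Circuit}}{A $k$-narrow circuit, with its columns.}{A solution of the circuit.}

For fixed $k$ and without DNF gates, this problem can be solved by dynamic programming over the columns. The DNF gates may inspect probes anywhere, but together they return at most $k$ values. This turns out to be enough.

\begin{theorem}\label{thm:narrow}
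There is a constant $k$ for which \pr{$k$-Narrow Circuit} is \PPAD-hard.
\end{theorem}

For the rest of this section we fix an instance $(S,P)$ of \eol. The constants hidden in $O(1)$ do not depend on it.

\subsection{Computing with Narrow Circuits}

We work with $N$ columns, where $N$ is polynomial in the input size and is specified in Lemma~\ref{lem:graph}. A \emph{register} is a list of $N$ wires, one for each column. If all of them are pure, then the register \emph{holds} the integer whose $i$th least significant bit is the value in column $i$.

A function of $O(1)$ such integers is \emph{narrow} if we can construct in polynomial time an $O(1)$-narrow piece of circuit, with an input register for each argument and an output register, that has the following property. Whenever all gate conditions are met and the input registers hold arguments from the domain of the function, the output register holds its value. We regard predicates as functions with values $0$ and $1$.

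For a string $q=q_N\dots q_1$, let $\dec(q)$ be the integer whose $i$th bit is $q_N\oplus\dots\oplus q_i$. This is the decoding map of the reflected binary (Gray) code.

\begin{lemma}\label{lem:tools}
The following functions are narrow:
\begin{enumerate}[label=(\alph*)]
\item constants, bitwise Boolean operations, shifts by $O(1)$ positions, and the choice between two arguments according to a given bit;
\item addition and subtraction modulo $2^N$, comparisons, minimum, maximum, and $\dec$;
\item any disjunction of polynomially many given tests, each depending on $O(1)$ input bits;
\item any composition of $O(1)$ narrow functions.
\end{enumerate}
\end{lemma}

\begin{proof}
On pure values, $O(1)$ NOR gates compute any Boolean function of $O(1)$ bits. In particular, two NOR gates in series \emph{copy} a pure value onto several wires, and one such pair in each column relays a bit to all columns. Unused wires end in NOR gates without outputs. This gives (a). For (d), we place the pieces in the same $N$ columns and copy registers where needed. The numbers of gates per column add up to $O(1)$.

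Addition, subtraction, comparisons and $\dec$ are computed by passing one carry bit from each column to its neighbor. Minimum and maximum are a comparison followed by a choice. This gives (b). For (c), attach a probe to each input bit and to its negation, write each test as a disjunction of $O(1)$ terms, and give all these terms to one DNF gate.
\end{proof}

\subsection{A Narrow Version of End-of-Line}

Consider a digraph on $\{0,\dots,2^\nu-1\}$, with loops allowed, in which each vertex has at most one incoming and at most one outgoing arc. An \emph{end} is a vertex without an outgoing arc, or a nonzero vertex without an incoming arc. Let $\suc(u)$ and $\pre(u)$ denote the successor and the predecessor of $u$. We give them the value $2^\nu$ if the required arc does not exist, and also for $u=2^\nu$.

\begin{lemma}\label{lem:graph}
There is such a digraph $G$, with $\nu$ polynomial in the size of $(S,P)$, in which $0$ has no incoming arc, every end yields a solution of $(S,P)$ in polynomial time, and $\suc$ and $\pre$ are narrow for $N=\nu+5$.
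\end{lemma}

\begin{proof}
\textbf{Construction.}
Take an ordinary Boolean circuit of fan-in two which, on input $z$, computes $S(z)$, $P(z)$, and two bits indicating whether $P(S(z))=z$ and whether $S(P(z))=z$. Let $\tau(z)$ list the values of all its nodes in a topological order that starts with the bits of $z$. The \emph{record} of $z$ is the word
\[
R(z)=\#\;\tau(z)\;\tau(z)^{\mathrm{rev}},
\]
where $\#$ is a new symbol and rev denotes reversal. Let $L$ be its length. For $0\le j\le L-1$, the \emph{window} $W(z,j)$ consists of the last $j$ symbols of $R(P(z))$, all of $R(z)$, and the first $L-1-j$ symbols of $R(S(z))$. It has length $2L-1$. Among its first $L$ symbols, only the one in position $j+1$ is $\#$. So a window determines $j$ and $z$.

We create the arcs $W(z,j)\to W(z,j-1)$ for $j\ge1$, and the arc $W(z,0)\to W(S(z),L-1)$ whenever $P(S(z))=z$. All in- and out-degrees are at most one. The windows without an outgoing arc are the $W(z,0)$ with $P(S(z))\ne z$. Those without an incoming arc are the $W(z,L-1)$ with $S(P(z))\ne z$, and they include $W(0^n,L-1)$. Observe that the successor and the predecessor of $W(z,j)$, when they exist, arise by sliding the window one position to the right or to the left within the word
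\begin{equation}\label{eq:triple}
R(P(z))\;R(z)\;R(S(z)).
\end{equation}

Encode each symbol by two bits and let $\nu=4L-2$. Put a loop on each $\nu$-bit string that does not encode a window. Finally, rename all strings by taking their bitwise XOR with the code of $W(0^n,L-1)$. The resulting digraph $G$ has the first two properties.

\medskip\noindent\textbf{Narrowness.}
The renaming and the test $u=2^\nu$ are narrow, so we ignore them. Scan the word~\eqref{eq:triple} as follows: first the middle record from left to right, then the right record from left to right, and then the left record from right to left. Call the $n$ positions following the $\#$ of the middle record \emph{free}. Every other position obeys a \emph{rule} that does not depend on $z$: its symbol is a fixed function of at most two previously scanned symbols, which lie in its own record or in the middle one.

Indeed, the symbols $\#$ are constant. Apart from $\#$, a record reads $\tau\,\tau^{\mathrm{rev}}$ in either direction. In an outer record, the first $n$ bits scanned are copies of the bits of $S(z)$ or $P(z)$ stored in the middle record. In every record, each later bit of $\tau$ is computed by a gate, and each bit of $\tau^{\mathrm{rev}}$ is a copy of its mirror image.

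For each offset $j$, the rules of the positions in the window refer only to positions in the window. By induction along the scan, a string encodes $W(z,j)$ for some $z$ if and only if it passes the following \emph{checks for $j$}: the free positions hold bits, and all other positions obey their rules. Hence a string encodes a window if and only if the first of the following statements is true and the second is false:
\begin{itemize}
\item for some $j\le L-1$, symbol $j+1$ is $\#$;
\item for some $j\le L-1$, symbol $j+1$ is $\#$ and some check for $j$ fails.
\end{itemize}
Both are narrow by Lemma~\ref{lem:tools}(c).

A window has a successor if $j\ge1$, or if $j=0$ and the bit of $\tau(z)$ indicating $P(S(z))=z$ is set. The symbol entering the window is given by its rule, and so depends on at most two symbols of the window. Thus the existence of a successor, and each of the two bits of the entering symbol, is a disjunction over $j$ of tests of the form ``symbol $j+1$ is $\#$, and a condition on at most two further symbols holds''. These predicates are narrow by Lemma~\ref{lem:tools}(c). Shifting the string, inserting the new symbol, and choosing between the result, the original string and $2^\nu$ are covered by parts (a) and (d). So $\suc$ is narrow. The same argument applies to $\pre$, with the exceptional offset $j=L-1$ and the bit indicating $S(P(z))=z$.
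\end{proof}

\subsection{From the Digraph to a Grid}

Next we label a grid with residues modulo $16$, so that the labels change slowly and any irregularity on the boundary reveals an end of $G$. Let $X=16\cdot2^\nu=2^{N-1}$.

\begin{lemma}\label{lem:grid}
There is a narrow function $\theta:\{0,\dots,X\}^2\to\{0,\dots,15\}$ such that changing one argument by $1$ changes $\theta$ by $-1$, $0$ or $1$ modulo $16$, and for all $x$ and $y$:
\begin{enumerate}[label=(\roman*)]
\item $\theta(0,y)=12$;
\item $\theta(x,0)\notin\{5,\dots,11\}$;
\item $\theta(X,y)=4$, unless $\lfloor y/16\rfloor$ is an end of $G$;
\item $\theta(x,X)\in\{4,\dots,12\}$, unless $\lfloor x/16\rfloor$ is an end of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each arc $(u,v)$ of $G$, mark the sixteen points $(16u+r,16v+r)$ with $0\le r\le15$. Each horizontal or vertical line contains at most one marked point. Let $F(x,y)$ be the number of marked points in $[0,x)\times[0,y)$, and define
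\[
\theta(x,y)=\Bigl(\min\bigl\{x+12,\;\max\{y,16\}+4\bigr\}-F(x,y)\Bigr)\bmod 16 .
\]
Increasing one argument by $1$ increases the minimum by $0$ or $1$, and increases $F$ by $0$ or $1$. So $\theta$ changes as claimed.

Although $F$ counts exponentially many points, its residue is easy to compute. Write $x=16u+\alpha$ and $y=16v+\beta$ with $0\le\alpha,\beta\le15$. An arc $(u',v')$ with $u'\ne u$ and $v'\ne v$ contributes $0$ or $16$ to $F(x,y)$. Writing $[\cdot]$ for the truth value of a statement, we get
\begin{equation}\label{eq:F}
F(x,y)\equiv\alpha\,[\suc(u)<v]+\beta\,[\pre(v)<u]+\min\{\alpha,\beta\}\,[\suc(u)=v]\pmod{16}.
\end{equation}
This is also valid if $u=2^\nu$ or $v=2^\nu$, as then $\alpha=0$ or $\beta=0$, respectively. Since $X+12<2^N$, Lemmas~\ref{lem:tools} and~\ref{lem:graph} show that $\theta$ is narrow.

We have $F(0,y)=F(x,0)=0$. The minimum equals $12$ if $x=0$, and lies between $12$ and $20$ if $y=0$. This proves (i) and (ii).

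For (iii), let $x=X$, so that the minimum is $\max\{y,16\}+4$. If $v=0$, then $F(X,y)=0$ because $0$ has no incoming arc, and $\theta(X,y)=20\bmod16=4$. If $v\ge1$ is not an end, then $v$ has an incoming arc or $v=2^\nu$. In both cases~\eqref{eq:F} gives $F(X,y)\equiv y$, so again $\theta(X,y)=4$.

For (iv), if $u$ is not an end, then~\eqref{eq:F} gives $F(x,X)\equiv x$. Hence $\theta(x,X)=\min\{12,X+4-x\}$, which lies between $4$ and $12$.
\end{proof}

\subsection{Closing the Loop}

We now build a circuit that expands two wires into a grid point, evaluates $\theta$ near this point, and feeds the result back into the two wires. When we copy an impure value below, we assume nothing about the values of the copies.

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
\textbf{Construction.}
The circuit has three parts, all placed in the same $N$ columns.

\emph{Expansion.} For each of the two coordinates there is a \emph{control wire} $t_N$ in column $N$. For $i=N,\dots,1$, column $i$ feeds three copies of $t_i$ into a SORT gate with outputs $o_1,o_2,o_3$. It produces the \emph{code bit} $q_i=o_2$. If $i>1$, it also passes $t_{i-1}=o_1\wedge\neg o_3$, computed by NOR gates, to column $i-1$.

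\emph{Sampling.} For each of the $2N$ code bits, we feed five copies of it into a SORT gate in its column. For $h=1,\dots,5$, the $h$th outputs of these gates form two registers, one for each coordinate. We call this pair \emph{sample $h$}.

\emph{Feedback.} We apply $q\mapsto\min\{\dec(q),X\}$ to both registers of each sample, which gives a point $(x,y)$. We then compute the bits
\[
d_1=\bigl[\theta(x,y)\in\{8,\dots,15\}\bigr],\qquad d_2=\bigl[\theta(x,y)\notin\{4,\dots,11\}\bigr]
\]
and relay them to column $N$. The five bits $d_1$ enter a SORT gate whose third output is the control wire of the first coordinate. The five bits $d_2$ determine the second control wire in the same way.

By Lemmas~\ref{lem:tools} and~\ref{lem:grid}, this circuit can be constructed in polynomial time and is $k$-narrow for an absolute constant $k$.

\medskip\noindent\textbf{Correctness.}
Fix a solution. Call a sample \emph{good} if all its $2N$ wires are pure. For a good sample, the point $(x,y)$ and the bits $d_1,d_2$ are computed correctly.

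\begin{claim}\label{clm:samples}
At least three samples are good, and the points of any two good samples differ by at most one in each coordinate. If a control wire is $0$, then the corresponding coordinate is $0$ in all good samples. If it is $1$, then this coordinate is $X$.
\end{claim}

\begin{claimproof}
Consider one coordinate. If $t_i$ is pure, then $o_1=o_2=o_3=t_i$ in column $i$. So $q_i=t_i$ and $t_{i-1}=0$, and by induction all lower code bits are $0$. A pure code bit appears unchanged in all five samples. As $\dec(00\dots0)=0$ and $\dec(10\dots0)=2^N-1\ge X$, the statements on the control wires follow.

Suppose that some code bit is impure, and let $i$ be the largest index with $q_i=\frac12$. Then $o_1=1$ and $o_3=0$ in column $i$. If $i>1$, this gives $t_{i-1}=1$ and $q_{i-1}\dots q_1=10\dots0$. So $q_i$ is the only impure code bit of this coordinate. The two ways of replacing it by a pure value decode to integers that agree above position $i$ and end in $01\dots1$ and $10\dots0$. These integers are consecutive. Finally, the sampling gate of $q_i$ has at most one impure output, so each coordinate spoils at most one sample.
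\end{claimproof}

If three inputs of a five-input SORT gate have the same pure value, then its third output has this value. So if all good samples agree on $d_1$, then the first control wire equals $d_1$, and likewise for $d_2$.

Take a good sample, with point $(x,y)$, and let $\theta_0=\theta(x,y)$. By Claim~\ref{clm:samples} and Lemma~\ref{lem:grid}, the value of $\theta$ at every good sample is within $2$ of $\theta_0$ modulo $16$. There are four cases.
\begin{itemize}
\item If $\theta_0\in\{2,3,4,5\}$, then $d_1=0$ in all good samples. So $x=0$, contradicting (i).
\item If $\theta_0\in\{6,7,8,9\}$, then $d_2=0$ in all good samples. So $y=0$, contradicting (ii).
\item If $\theta_0\in\{10,11,12,13\}$, then $d_1=1$ in all good samples. So $x=X$, and $\lfloor y/16\rfloor$ is an end by (iii).
\item If $\theta_0\in\{14,15,0,1\}$, then $d_2=1$ in all good samples. So $y=X$, and $\lfloor x/16\rfloor$ is an end by (iv).
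\end{itemize}
Thus we obtain an end of $G$, and with it a solution of $(S,P)$, in polynomial time.
\end{proof}

\section{\texorpdfstring{SH$b$M}{SHbM} for Subpath Hypergraphs}\label{sec:subpath}

\subsection{Bounded Capacities}

We are ready to prove our main result.

\begin{theorem}\label{thm:main}
There is a constant $B_0$ such that for every fixed integer $B\ge B_0$ there is a constant $\ell$ for which the following holds. The \pathshbm\ problem is \PPAD-complete, even if the hypergraph is simple, every vertex has capacity $B$, and the hyperedges with more than $\ell$ vertices form a chain under inclusion.
\end{theorem}

\begin{proof}
We reduce from \pr{$k$-Narrow Circuit}, with $k$ as in Theorem~\ref{thm:narrow}. We first construct an instance $I$ of \netshbm\ whose tree is a path with small subtrees attached, and then apply the results of Section~\ref{sec:network}.

\medskip\noindent\textbf{Construction.}
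List the gates column by column as $g_1,\dots,g_m$, with the DNF gates last. Set
\[
D=2(k^2+k)+1,\qquad K=D+2 .
\]
The tree contains a directed path $Q$, the \emph{spine}, with nodes $s_0,\dots,s_{m+1}$ and arcs $a_i=(s_i,s_{i+1})$. We attach the following arcs, each of which brings one new node.
\begin{itemize}
\item For each gate $g=g_i$ that is not a DNF gate, an arc $u_g$ entering $s_i$.
\item For each NOR gate or probe $g$, an arc $p_g$ entering the tail of $u_g$.
\item For each wire $w$ between $g_i$ and $g_j$, an arc $c_w$ leaving $s_{\max\{i,j\}}$.
\end{itemize}
We specify an edge by the first and the last arc of its directed path. For each wire $w$ from a gate $g$ to a gate $g'$ we create two sets of edges.
\begin{itemize}
\item The set $\Rec(w)$ consists of two edges from $u_{g'}$ to $c_w$.
\item The set $\Sent(w)$ consists of two edges from $p_g$ to $c_w$ if $g$ is a NOR gate, and of two edges from $u_g$ to $c_w$ if $g$ is a SORT gate. If $g$ is a DNF gate, then it contains two \emph{term edges} from $a_0$ to $c_w$ for each term of $g$.
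\end{itemize}
Since the DNF gates come last, a term edge contains $a_i$ for every probe $g_i$.

For a gate $g$, let $A_g$ be the union of the sets $\Rec(w)$ over its inputs. For a NOR gate $g$, let $O_g$ be the union of the sets $\Sent(w)$ over its outputs. For a probe $g=g_i$, let $O_g$ consist of $D+1$ new edges from $p_g$ to $a_i$. In both cases $|O_g|<K$, and we also create a set $Z_g$ of $K$ edges $\{p_g,u_g\}$.

The capacities and preferences are given below. Here $r$ is the number of inputs of $g$, and each set is ordered arbitrarily.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Arc & Capacity & Preferences\\
\midrule
$c_w$ & $2$ & $\Sent(w)\succ\Rec(w)$\\
$u_g$, for a SORT gate with outputs $w_1,\dots,w_r$ & $2r$ & $A_g\succ\Sent(w_1)\succ\dots\succ\Sent(w_r)$\\
$u_g$, for a NOR gate or probe & $K+2r-1$ & $A_g\succ O_g\succ Z_g$\\
$p_g$ & $K$ & $Z_g\succ O_g$\\
$a_i$, for a probe $g=g_i$ & $D$ & all other edges $\succ O_g\succ Y_g$\\
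any other $a_i$ & $D$ & arbitrary\\
\bottomrule
\end{tabular}
\end{center}
In this table, $Y_g$ is the set of term edges whose term contains the probe $g$.

\medskip\noindent\textbf{Correctness.}
Let $M$ be a stable $b$-matching of $I$, and define $\val(w)=\frac12|M\cap\Sent(w)|$. By the capacity of $c_w$, this is $0$, $\frac12$ or $1$. We show that $\val$ is a solution of the circuit.

\begin{claim}\label{clm:spine}
If an edge $e$ is dominated at $a_i$, then $g=g_i$ is a probe, $M\cap O_g\ne\emptyset$, and $e\in O_g\cup Y_g$.
\end{claim}

\begin{claimproof}
If an edge of a wire $w$ contains $a_i$, then $w$ is the output of a DNF gate or has an end in the column of $g_i$. There are at most $k+k^2$ such wires, and each has at most two edges in $M$ by the capacity of $c_w$. This accounts for at most $D-1$ edges. So $a_i$ can only be saturated if $g=g_i$ is a probe and $M$ contains an edge of $O_g$. An edge dominated at $a_i$ is ranked below this edge.
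\end{claimproof}

\begin{claim}\label{clm:wire}
Every wire $w$ satisfies $|M\cap\Rec(w)|=2-2\val(w)$. If $\val(w)<1$, then no edge of $\Sent(w)$ is dominated at $c_w$.
\end{claim}

\begin{claimproof}
Let $w$ be an input of $g$. The $2r$ edges of $A_g$ are ranked first at $u_g$, whose capacity is at least $2r$, so they are not dominated there. By Claim~\ref{clm:spine}, they are not dominated on the spine. If $c_w$ were unsaturated, then an edge of $\Rec(w)$ would be outside $M$ and dominated nowhere. Hence $c_w$ is saturated, which is the first statement. If $\val(w)<1$, then $M$ contains an edge of $\Rec(w)$, and $c_w$ ranks it below all of $\Sent(w)$.
\end{claimproof}

Consequently, if the $r$ inputs of a gate $g$ sum to $\sigma$, then $|M\cap A_g|=2r-2\sigma$. By the two claims and stability, we also have the following fact.
\begin{quote}
$(\ast)$ If $w$ is an output of a NOR or SORT gate $g$ and $\val(w)<1$, then some edge of $\Sent(w)$ is dominated at $u_g$ or, in the case of a NOR gate, at $p_g$.
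\end{quote}

\begin{claim}\label{clm:sort}
The conditions of all SORT gates hold.
\end{claim}

\begin{claimproof}
By the capacity of $u_g$, the outputs sum to at most $\sigma\le r$. If all of them are $1$, then $\sigma=r$ and we are done. Otherwise, let $w_h$ be the first output with $\val(w_h)<1$. By $(\ast)$, an edge of $\Sent(w_h)$ is dominated at $u_g$. So $u_g$ is saturated, which means that the outputs sum to $\sigma$, and all outputs after $w_h$ are $0$. This is the required condition.
\end{claimproof}

\begin{claim}\label{clm:nor}
Let $g$ be a NOR gate or a probe. If some input of $g$ is $1$, then $M\cap O_g=\emptyset$. If all inputs are $0$, then no edge of $O_g$ is dominated at $p_g$ or $u_g$.
\end{claim}

\begin{claimproof}
We have $|M(u_g)|=|M\cap A_g|+|M(p_g)|$. If some input is $1$, then this is at most $2r-2+K$, so $u_g$ is unsaturated. The $K$ edges of $Z_g$ are ranked first at $p_g$, so they are not dominated there either. Hence they all belong to $M$ and fill $p_g$, which gives $M\cap O_g=\emptyset$.

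If all inputs are $0$, then $|M\cap A_g|=2r$. The capacity of $u_g$ gives $|M(p_g)|\le K-1$, so $p_g$ is unsaturated. At $u_g$, at most $2r+|O_g|-1<K+2r-1$ edges are ranked above any edge of $O_g$, so no such edge is dominated there.
\end{claimproof}

Claim~\ref{clm:nor} and $(\ast)$ show that the conditions of all NOR gates hold.

\begin{claim}
The conditions of all DNF gates hold.
\end{claim}

\begin{claimproof}
Let $w$ be the output of a DNF gate. Consider a probe $g=g_i$ of value $0$. Since $|O_g|=D+1$ exceeds the capacity of $a_i$, some edge of $O_g$ is outside $M$. By Claim~\ref{clm:nor} it is dominated at $a_i$, and therefore $M\cap Y_g=\emptyset$. So if every term contains a probe of value $0$, then $\val(w)=0$.

Now suppose that all probes of some term have value $1$. By Claim~\ref{clm:nor}, $M\cap O_g=\emptyset$ for each of these probes $g$. By Claim~\ref{clm:spine}, the two edges of this term are therefore not dominated on the spine. If $\val(w)<1$, then one of them is outside $M$, and by Claim~\ref{clm:wire} it is not dominated at $c_w$ either. This contradicts stability, so $\val(w)=1$.
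\end{claimproof}

Hence every stable $b$-matching of $I$ yields a solution of the circuit.

\medskip\noindent\textbf{Passing to a subpath hypergraph.}
Apply the construction of Theorem~\ref{thm:straight} with the spine as $Q$. Deleting the arcs of the spine leaves components with at most $k+3$ nodes, and all capacities are at most $K+2k$. By Lemma~\ref{lem:local}, the new capacities are at most $B_0=(k+3)(K+2k)$. We raise all of them to $B$ by Lemma~\ref{lem:ops}(b).

Nothing is attached to $s_0$, so it remains the first node of the list, and the term edges become initial segments of the line. Call all other edges \emph{short}. A short edge uses at most $2k$ arcs of the spine, so its size is bounded in terms of $k$ by Lemma~\ref{lem:local}. The short edges that end at a given node are slack edges of at most two arcs, edges belonging to at most two gates or to one wire, and at most $B$ added singletons. So the number of short edges with a given last vertex is bounded in terms of $k$ and $B$.

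It remains to separate parallel edges, for which we use Lemma~\ref{lem:ops}(c). For each vertex $v$, let $e_1,\dots,e_t$ be the short edges whose last vertex is $v$. Insert $t$ clones of $v$ immediately after $v$. Add the first $h$ clones to $e_h$, and add all of them to each edge containing $v$ that continues beyond $v$. Now the short edges end at distinct clones, while the term edges end at original vertices. The sizes of the short edges are still at most some $\ell$ depending only on $k$ and $B$. Finally, let $f_1\subseteq\dots\subseteq f_j$ be the term edges. Insert $j$ clones of the first vertex before it, and add the nearest $h$ of them to $f_h$. The resulting instance has all the required properties.
\end{proof}

\begin{remark}
The running time of the subpath algorithm in~\cite{BCS} involves three parameters: the maximum edge size, the maximum degree $\Delta$, and the maximum capacity. It is polynomial when the first is bounded. Bounding $\Delta$ also suffices, by a routine dynamic program: scan the line, and record for each edge at the current vertex whether it is chosen, already dominated, or neither. This takes at most $3^\Delta$ states per vertex. By Theorem~\ref{thm:main}, bounding the third parameter does not suffice unless $\PPAD\subseteq\mathsf{FP}$.
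\end{remark}

\subsection{Hyperedges with a Common Vertex}

If all intervals have the same first vertex, then they are laminar and the problem is in P~\cite{BCS}. A common vertex in an arbitrary position makes it hard. Here unbounded capacities are needed, as otherwise there are only polynomially many $b$-matchings.

\begin{theorem}\label{thm:common}
The \pathshbm\ problem is \PPAD-complete, even if the hypergraph is simple and some vertex belongs to all hyperedges.
\end{theorem}

\begin{proof}
Take a circuit from Theorem~\ref{thm:narrow}. We no longer need it to be narrow, so we can eliminate the probes and DNF gates. Turn each probe into a NOR gate, compute each term as the NOR of its negated probes, and compute each DNF output by negating the NOR of its terms. A solution of the new circuit restricts to a solution of the old one.

Build $I$ as in the proof of Theorem~\ref{thm:main}, but contract the spine to a single node $s$ and let $K$ exceed twice the number of wires. There are no spine arcs, and Claims~\ref{clm:wire}--\ref{clm:nor} and $(\ast)$ hold with the same proofs. So every stable $b$-matching of $I$ yields a solution of the circuit.

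Apply Theorem~\ref{thm:straight} with $Q=s$, placing the arcs $p_g$ last. Then each $p_g$ spans a single gap, so its slack edges are singletons ranked last. We may delete them by Lemma~\ref{lem:ops}(a). Every remaining edge comes from a path containing the node $s$, so its interval contains a gap next to $s$. Insert a new vertex between the two gaps next to $s$, add it to all edges, and give it arbitrary preferences and a capacity larger than the number of edges. All edges remain intervals, and the stable solutions do not change because the new vertex is never saturated. Finally, separate parallel edges by cloning their last vertices as before.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that finding a stable $b$-matching is \PPAD-complete on subpath hypergraphs, and hence on arborescence hypergraphs, even with a uniform constant capacity. Together with~\cite{Csaji}, this fills both open entries in the table of Bir\'o, Cs\'aji and Schlotter~\cite{BCS}.

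The main remaining question is the least capacity for which the subpath problem is hard. Capacity one is tractable~\cite{CFHS}, while our construction needs a large constant, and we do not know the answer for capacity two. It would also be interesting to know whether finding some stable $b$-matching in a subpath hypergraph with parallel edges is fixed-parameter tractable in the maximum edge size. The maximum-weight version is $\mathsf{W}[1]$-hard for this parameter~\cite{BCS}.

\appendix
\section{Omitted Proof from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:ops}]
(a) Take a stable solution of the new instance. If it dominates an old edge at $v$, then it contains no new edge. So its old edges form a stable solution of the original instance. Conversely, let $M$ be stable in the original instance. There is exactly one way to extend it so that all unchosen new edges are dominated: add new edges in order of preference until $v$ is saturated or none is left. This preserves the domination of all old edges.

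(b) Fewer than $b(v)+t$ edges are ranked above any new edge, so every stable solution contains all $t$ new edges. For sets containing them, feasibility and the domination of old edges mean the same as in the original instance.

(c) Let $v'$ be the clone. Since $M(v')\subseteq M(v)$, both instances have the same $b$-matchings. If $v'$ is saturated, then $M(v')=M(v)$, so any edge dominated at $v'$ is also dominated at $v$.
\end{proof}

\end{document}
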